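\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\def\AAA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\kk{\mathbf{k}}
\def\aen{\mathfrak{a}}
\def\gen{\mathfrak{g}}
\def\sel{\mathfrak{sl}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Vc{\mathcal{V}}
\def\Hom{\operatorname{Hom}}
\def\Gr{\operatorname{Gr}}
\def\Bl{\operatorname{Bl}}
\def\Id{\operatorname{Id}}
\def\lra{\longrightarrow}
\def\wh{\widehat}

\title{The $\sel_3$-flober and pairs of blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
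Bondal, Kapranov and Schechtman proved that the derived categories of the flop
diagram for $\sel_3$ satisfy all the axioms of an $\Hc$-schober, except possibly
the invertibility of the Schubert transform. We give a short proof. It rests on
one general fact: a base change formula holds for two blowups of a smooth variety
along distinct smooth centers of codimension $2$, no matter how the centers meet.
This fact is proved with Bertini's theorem.

As a complement, we show that the Schubert transform is not invertible, so the
exception in the theorem is necessary.
\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}

\paragraph{A. Aim of the paper.}
Perverse sheaves smooth along a real hyperplane arrangement $\Hc$ are described
by diagrams of vector spaces indexed by the cells of $\Hc$, see \cite{KS}.
Bondal, Kapranov and Schechtman \cite{BKS} introduced categorical versions of
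these diagrams, called $\Hc$-schobers. From the Grothendieck resolution of
$\sel_3$ they built thirteen varieties $Y_C$, one for each cell of the
arrangement of three lines in the plane. Their main theorem
\cite[Th.~8.3]{BKS} says that the categories $D^b(Y_C)$ satisfy idempotency,
collinear transitivity, and invertibility for adjacent chambers. Our aim is a
short and self-contained proof of this theorem.

\paragraph{B. Summary of the argument.}
The substantial axiom is collinear transitivity. In \cite[\S\S7--8]{BKS} it is
proved by composing correspondences. This requires a study of two fiber products,
the $2$-ray and $3$-ray varieties. One computes their fibers and dimensions,
proves Tor-independence, and shows in local charts that the second one is
irreducible with rational singularities. A case analysis and an induction
complete the proof.

We replace this by a statement that does not involve $\sel_3$
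(Proposition~\ref{prop:two}). Let $\sigma_i:N_i\to Y$, $i=1,2$, be the blowups of
a smooth variety along two distinct smooth subvarieties of codimension $2$, and
let $g_i:M\to N_i$ be any common resolution. Then
\[
L\sigma_2^*\,R\sigma_{1*}\;\simeq\;Rg_{2*}\,Lg_1^* .
\]
The reason is that the differential of $\sigma_2$ has corank at most $1$. So a
general hypersurface through the first center remains smooth, near a given point,
after pullback to $N_2$. The proof stays among smooth varieties, and the fiber
product $N_1\times_YN_2$ is never formed. Collinear transitivity then follows
formally.

\paragraph{C. Relation to earlier work.}
The closest work is \cite{BKS} itself, which contains the only earlier proof known
to us. From its \S7 we take the observation that the intermediate varieties are
blowups along centers of codimension $2$; we reprove the part that we need. The
relations among the functors between chambers are the braid relations of Riche
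\cite{Ri} and Bezrukavnikov--Riche \cite{BR}. Testing functors on line bundles is
a method used in \cite{BO} and \cite{BR}, and our proof of invertibility is a
relative version of the argument of Bondal and Orlov for the Atiyah flop.

Lemma~\ref{lem:key} is Grothendieck dual to a special case of the restriction and
local vanishing theorems for multiplier ideals \cite[Ch.~9]{La}. The device of
passing to a general hypersurface is familiar from that theory, but we use none of
its results. Smoothness of the central variety $Y_0$ is deduced in \cite{BKS} from
results of Semple \cite{Se} and Iliev--Manivel \cite{IM} on complete triangles.
We check it in a single chart, of a kind that goes back to \cite{Se}.

\paragraph{D. Organization and results.}
\S1 treats pairs of blowups. \S2 recalls the flop diagram and establishes the
geometric facts that we need. The theorem is stated and proved in \S3
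(Theorem~\ref{thm:main}). No result of \cite{BKS} is used.

\S4 is not part of the proof. It settles, in the negative, the one axiom left open
in \cite[\S8A]{BKS} (Proposition~\ref{prop:schubert}).


\section{Base change for two blowups}

\paragraph{A. Reminder on modifications and generators.}
We work over an algebraically closed field $\kk$ of characteristic $0$. Varieties
and subvarieties are irreducible and quasi-projective. We write $D^b(X)$ for the
bounded coherent derived category. From now on $f_*$ and $f^*$ denote derived
functors. A class of objects {\em generates} $D^b(X)$ if no proper thick
subcategory contains it. A {\em modification} is a proper birational morphism of
smooth varieties. We use three standard facts.

\begin{itemize}
\item[(R)] For a modification $f:M\to N$ the map $\Oc_N\to f_*\Oc_M$ is an
isomorphism (Hironaka; see also \cite[Th.~1.1]{CR}). By the projection formula,
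the unit $\Id\to f_*f^*$ is then an isomorphism.

\item[(B)] On a smooth variety, a general member of a finite-dimensional linear
system without base points is smooth \cite[III.10.9 and III.10.9.2]{Ha}.

\item[(G)] On a smooth variety $X$, the powers of an ample line bundle generate
$D^b(X)$, see \cite[Th.~4]{Or}.
\end{itemize}

We denote a vector bundle and its pullbacks by the same letter.

\begin{lem}\label{lem:gen}
Let $\Vc$ be a rank $2$ bundle on a variety $T$, and let $\Lc\subset\Vc$ be the
tautological line bundle on $\PP(\Vc)$. Let $X$ be a smooth variety with an affine
morphism to $\PP(\Vc)$. Then $D^b(X)$ is generated by the bundles $\Nc$ and
$\Nc\otimes\Lc$, where $\Nc$ runs over the vector bundles on $T$. The same holds
with $\Lc^{-1}$ in place of $\Lc$.
\end{lem}

\begin{proof}
Twists of the sequence $0\to\Lc\to\Vc\to\det\Vc\otimes\Lc^{-1}\to0$ show that
either class generates all $\Nc\otimes\Lc^n$, $n\in\mathbb Z$. These include the
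powers of an ample line bundle on $\PP(\Vc)$. Its pullback to $X$ is ample, so (G)
applies.
\end{proof}

\paragraph{B. The Bertini lemma.}

\begin{lem}\label{lem:key}
Let $g:M\to N$ be a modification, and let $\Ic\subset\Oc_N$ be an ideal with
$\Ic\cdot\Oc_M=\Oc_M(-E)$ for a divisor $E$. Assume that:
\begin{itemize}
\item[(i)] the zero locus of $\Ic$ has codimension at least $2$;
\item[(ii)] $\Ic\not\subset\mathfrak m_y^2$ for every closed point $y\in N$.
\end{itemize}
Then the natural map $\Oc_N\to g_*\Oc_M(E)$ is an isomorphism.
\end{lem}

\begin{proof}
We work near a point $y\in N$. Choose finitely many generators of $\Ic$, and let
$u$ be a general $\kk$-linear combination of them. Let $H\subset N$ be the divisor
of $u$, and write $g^*H=E+H'$. By (ii), $u\notin\mathfrak m_y^2$. So, after
shrinking $N$, the divisor $H$ is either empty or smooth and irreducible. In the
first case $E=0$ and (R) applies.

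Consider the second case. The chosen functions generate $\Oc_M(-E)$, so $H'$ is a
general member of a linear system without base points. Hence $H'$ is smooth by
(B), and it contains none of the finitely many prime divisors contracted by $g$.
All components of $E$ are contracted, by (i). Therefore $H'$ is the strict
transform of $H$. Since $g$ is an isomorphism over the generic point of $H$, the
map $H'\to H$ is a modification.

Pullback of functions now gives a morphism of exact triangles
\[
\begin{array}{ccccc}
\Oc_N&\overset{u}{\lra}&\Oc_N&\lra&\Oc_H\\
\downarrow&&\downarrow&&\downarrow\\
g_*\Oc_M(E)&\overset{u}{\lra}&g_*\Oc_M&\lra&g_*\Oc_{H'} .
\end{array}
\]
The second and third vertical arrows are isomorphisms by (R), hence so is the
first.
\end{proof}

In particular, we recover a familiar formula for the blowup $\sigma$ of a smooth
variety along a smooth center of codimension $2$, with exceptional divisor $E$:
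\begin{equation}\label{eq:blowup}
\Oc\overset{\sim}{\lra}\sigma_*\Oc(E).
\end{equation}

\paragraph{C. Two blowups.}

\begin{prop}\label{prop:two}
Let $S_1\neq S_2$ be smooth subvarieties of codimension $2$ in a smooth variety
$Y$, and let $\sigma_i:N_i\to Y$ be the blowup along $S_i$. Let $g_i:M\to N_i$ be
modifications with $\sigma_1g_1=\sigma_2g_2$. Then, for every $\Fc\in D^b(N_1)$,
the functor $g_{2*}g_1^*$ takes the counit
\[
\varepsilon_\Fc:\sigma_1^*\sigma_{1*}\Fc\lra\Fc
\]
to an isomorphism.
\end{prop}

Since $g_{2*}g_1^*\sigma_1^*=\sigma_2^*$ by (R), this is the base change formula
of the Introduction.

\begin{proof}
The statement is local on $Y$ and trivial away from $S_1$. So we may assume that
$Y$ is affine and that the ideal of $S_1$ is generated by two functions $a,b$
whose differentials are everywhere independent. Then $N_1$ is closed in
$Y\times\PP^1$, and the tautological bundle restricts to $\Oc(E)$, where $E$ is
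the exceptional divisor. Vector bundles on $Y$ are summands of trivial ones. So,
by Lemma~\ref{lem:gen}, it is enough to treat $\Fc=\Oc$ and $\Fc=\Oc(E)$.

For $\Fc=\Oc$ the counit is an isomorphism. For $\Fc=\Oc(E)$ it is the inclusion
$\Oc\to\Oc(E)$, by \eqref{eq:blowup}. We must therefore show that
\[
\Oc_{N_2}=g_{2*}\Oc_M\lra g_{2*}\Oc_M(g_1^*E)
\]
is an isomorphism. This is Lemma~\ref{lem:key} for $g_2$ and the ideal
$\Ic=(a,b)\cdot\Oc_{N_2}$. Let us check its hypotheses.

(i) The only prime divisor contracted by $\sigma_2$ has image
$S_2\not\subset S_1$. So the zero locus $\sigma_2^{-1}(S_1)$ of $\Ic$ contains no
divisor.

(ii) In local coordinates $\sigma_2$ has the form
$(z_1,z_2,z_3,\dots)\mapsto(z_1,z_1z_2,z_3,\dots)$, so its differential has corank
at most $1$. Hence there is no point of $N_2$ at which the pullbacks of the
independent covectors $da$ and $db$ both vanish.
\end{proof}


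\section{The flop diagram as a system of blowups}

\paragraph{A. Reminder on the flop diagram.}
Let $V=\kk^3$ and $\gen=\sel(V)$. Let $F$ be the variety of flags
$p\subset\ell\subset V$, where $\dim p=1$ and $\dim\ell=2$. Let $U$ be the variety
of elements $x\in\gen$ with distinct eigenvalues, together with a numbering
$\lambda_1,\lambda_2,\lambda_3$ of the eigenvalues. A point of $U$ determines the
eigenlines $p_i$, the planes $\ell_{ij}=p_i+p_j$, and the Cartan subalgebra $\aen$
containing $x$.

The coroot arrangement $\Hc$ has six chambers, six rays and the cell $0$. We write
$C\le C'$ if $C$ lies in the closure of $C'$. In cyclic order the chambers are
labelled
\[
123,\quad 213,\quad 231,\quad 321,\quad 312,\quad 132,
\]
and the chamber $ijk$ is assigned the flag $p_i\subset\ell_{ij}$. Crossing a ray
exchanges two indices. We call this pair of indices the {\em type} of the ray. Two
distinct rays have the same type only if they are opposite.

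Recording $x$ and the flags of all chambers $\ge C$, and also $\aen$ if $C=0$, we
embed $U$ into
\[
\gen\times F,\qquad \gen\times F^2,\qquad \gen\times F^6\times\Gr(2,\gen)
\]
for $C$ a chamber, a ray and $0$, respectively. Let $Y_C$ be the closure of the
image. For $C\le C'$ the projection $\pi_{CC'}:Y_C\to Y_{C'}$ is proper and
birational.

This is the {\em flop diagram} of \cite[\S\S6A, 6F, 7B]{BKS}, where $U$ is called
$Z_{\rm rss}$. (There one also records points of partial blowdowns. These are
regular functions of the data above, so they do not change the closure.) For a
chamber $B$, the variety $Y_B$ is the Grothendieck resolution: the rank $5$ vector
bundle over $F$ formed by the $x$ preserving the flag. The $\lambda_i$ are regular
functions on $Y_B$, hence on every $Y_C$.

\paragraph{B. Rays.}
Let $A$ be the ray separating chambers $B$ and $B'$. Their flags share either the
plane $\ell$ or the line $p$. In the first case let $\Vc$ be the bundle with fiber
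$\ell$ on $T=\Gr(2,V)$. In the second case let it be the bundle with fiber $V/p$
on $T=\PP(V)$. In both cases $F=\PP(\Vc)$, the two flags give line subbundles
$\Lc,\Lc'\subset\Vc$ on $Y_B$ and $Y_{B'}$, and $x$ acts on $\Vc$. Let
$S_{BA}\subset Y_B$ be the subscheme where this action is scalar.

\begin{prop}\label{prop:rays}
(a) $S_{BA}$ is a smooth subvariety of codimension $2$, and $Y_A$ is the blowup of
$Y_B$ along it.

(b) The blowups $Y_A\to Y_B$ and $Y_A\to Y_{B'}$ have the same exceptional divisor
$E$, and $\Lc(-E)\simeq\det\Vc\otimes\Lc'^{-1}$ on $Y_A$.

(c) Let $R$ be the other wall of $B$. The scheme-theoretic preimage of $S_{BA}$ in
$Y_R$ is a smooth subvariety of codimension $2$.

(d) At a general point of $S_{BA}$, and of this preimage, the only coincidence of
eigenvalues is $\lambda_i=\lambda_j$, where $\{i,j\}$ is the type of $A$.
\end{prop}

\begin{proof}
We may take $B=123$. Over a small open set $F^\circ\subset F$, choose a frame of
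$V$ adapted to the flag. Then
\[
x=\begin{pmatrix}\lambda_1&a&c\\0&\lambda_2&b\\0&0&\lambda_3\end{pmatrix},
\qquad \alpha=\lambda_2-\lambda_1,\quad\beta=\lambda_3-\lambda_2,
\]
and $a,\alpha,b,\beta,c$ are linear coordinates on the fibers of $Y_B\to F$. The
two walls of $B$ correspond to the two diagonal $2\times2$ blocks of $x$ and are
treated alike. Suppose that $A$ corresponds to the upper block.

Then $S_{BA}$ is the subbundle $\{a=\alpha=0\}$. Over $U$, the second eigenline
$\Lc'$ of the block is spanned by $(a,\alpha)$. So $Y_A$ is the closure of the
graph of $[a:\alpha]$, which proves (a).

The divisor $E$ is the subscheme of $Y_A$ where $x$ is scalar on $\Vc$, a
description symmetric in $B$ and $B'$. The endomorphism
$x-\lambda_2=\left(\begin{smallmatrix}-\alpha&a\\0&0\end{smallmatrix}\right)$
of $\Vc$ kills $\Lc'$ and has image $\Lc(-E)$. Hence $\Vc/\Lc'\simeq\Lc(-E)$,
which proves (b).

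Finally, by (a) the part of $Y_R$ over $F^\circ$ is
$F^\circ\times\AAA^3_{a,\alpha,c}\times\Bl_0\AAA^2_{b,\beta}$. The preimage of
$S_{BA}$ is cut out by $a=\alpha=0$. This gives (c) and (d).
\end{proof}

\paragraph{C. The central variety.}

\begin{prop}\label{prop:smooth}
$Y_0$ is smooth. Thus all the $\pi_{CC'}$ are modifications.
\end{prop}

\begin{proof}
Let $\wh T\subset F^6\times\Gr(2,\gen)$ be the closure of the image of $U$, a
projective variety of dimension $6$. The total space of the tautological bundle
$\aen$ on $\wh T$ contains $U$ as a dense subset, so it equals $Y_0$. It is enough
to show that $\wh T$ is smooth.

If the singular locus were nonempty, then by Borel's fixed point theorem it would
contain a point fixed by the upper triangular group. At such a point all six flags
are standard, and $\aen$ is $\langle e_{13},e_{23}\rangle$ or
$\langle e_{12},e_{13}\rangle$, where the $e_{ij}$ are the matrix units. The
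diagram automorphism of $\gen$ acts on $\wh T$ and exchanges these two points. So
we need only one chart, around the first point.

For $(u_1,u_2,u_3,r,s,t)\in\AAA^6$, let $c_1,c_2,c_3$ be the elementary symmetric
functions of the $u_i$, and put
\[
h=\begin{pmatrix}1&0&0\\0&1&0\\r&s&t\end{pmatrix},\qquad
K=\begin{pmatrix}0&1&0\\0&0&1\\c_3&-c_2&c_1\end{pmatrix},\qquad
X_m=hK^m(th^{-1}).
\]
The matrix $th^{-1}$ is polynomial, hence so are $X_1$ and $X_2$. Their entries in
the positions $13$ and $23$ are $(0,1)$ and $(1,c_1)$ respectively. So their
traceless parts span a plane $\aen\subset\gen$. Put
\[
p_i=\langle(1,\,u_i,\,r+su_i+tu_i^2)\rangle,\qquad
\ell_{ij}=p_i+\langle(0,\,1,\,s+t(u_i+u_j))\rangle .
\]
The vectors $(1,u_i,u_i^2)$ are eigenvectors of $K$. So, for $t\ne0$ and distinct
$u_i$, we have three independent lines, the planes they span, and their Cartan
subalgebra. We thus obtain a morphism $\theta:\AAA^6\to\wh T$, and $\theta(0)$ is
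the first fixed point.

The image of $\theta$ lies in the open set $\Omega\subset\wh T$ where each $p_i$
has nonzero first coordinate, $(0,0,1)\notin\ell_{12}$, and the entries $13$, $23$
are coordinates on $\aen$. The six parameters are recovered by regular functions
on $\Omega$. Indeed, $u_i$ is read from $p_i$, and $t$ is the entry $12$ of the
element of $\aen$ with coordinates $(0,1)$. After that, $s$ is read from
$\ell_{12}$ and $r$ from $p_1$. So $\theta:\AAA^6\to\Omega$ has a left inverse and
is a closed embedding. As $\Omega$ is a variety of dimension $6$, it is an
isomorphism.
\end{proof}

\paragraph{D. Basic triples.}
Call a triple of cells $(A,B,C)$ {\em basic} if $B$ is a chamber and $A,C$ are its
two walls, or if $B$ is a ray and $A,C$ are the two rays next to it.

\begin{cor}\label{cor:basic}
Let $(A,B,C)$ be basic. There are distinct smooth subvarieties
$S_1,S_2\subset Y_B$ of codimension $2$, with blowups $\sigma_i:N_i\to Y_B$, and
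modifications $g_i:Y_0\to N_i$ with $\sigma_ig_i=\pi_{0B}$, such that $\pi_{0A}$
factors through $g_1$ and $\pi_{0C}$ factors through $g_2$.
\end{cor}

\begin{proof}
If $B$ is a chamber, take $N_1=Y_A$ and $N_2=Y_C$.

If $B$ is a ray, let $D$ be the chamber between $A$ and $B$. Let $S_1\subset Y_B$
be the preimage of $S_{DA}$, as in Proposition~\ref{prop:rays}(c). The ideal of
$S_{DA}$ becomes invertible on $N_1$. It also becomes invertible on $Y_0$, which
dominates $Y_A$. The universal property of blowups gives morphisms
$Y_0\to N_1\to Y_A$, identical on $U$. Define $S_2$ in the same way, using $C$.

In both cases $A$ and $C$ have different types, so $S_1\neq S_2$ by
Proposition~\ref{prop:rays}(d).
\end{proof}


\section{The schober axioms}

\paragraph{A. Statement of the theorem.}
The {\em $\sel_3$-flober} consists of the categories $\Ec_C=D^b(Y_C)$ and the
functors $\gamma_{CC'}=\pi_{CC'*}$ and $\delta_{C'C}=\pi_{CC'}^*$ for $C\le C'$.
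Here $\delta_{C'C}$ is left adjoint to $\gamma_{CC'}$.\footnote{In
\cite[\S3D]{BKS} it is called a right adjoint, but the unit and counit used there
are the ones written here. Compare \cite[\S3]{SV}.}
For any cells $A,B,C$ put $\varphi_{AC}=\gamma_{0C}\delta_{A0}$. The counit
$\delta_{B0}\gamma_{0B}\to\Id$ induces a transformation
\[
\kappa_{ABC}:\varphi_{BC}\,\varphi_{AB}\lra\varphi_{AC}.
\]
The triple $(A,B,C)$ is {\em collinear} if some closed segment from a point of $A$
to a point of $C$ meets $B$.

\begin{thm}[{\cite[Th.~8.3]{BKS}}]\label{thm:main}
The $\gamma_{CC'}$ form a triangulated $2$-functor on the poset of cells, with the
following properties.
\begin{itemize}
\item[(a)] {\rm Idempotency.} The unit $\Id\to\gamma_{CC'}\delta_{C'C}$ is an
isomorphism for all $C\le C'$.
\item[(b)] {\rm Invertibility.} $\varphi_{BB'}$ is an equivalence for any two
adjacent chambers $B,B'$.
\item[(c)] {\rm Collinear transitivity.} $\kappa_{ABC}$ is an isomorphism for
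every collinear triple.
\end{itemize}
\end{thm}

These are all the axioms of an $\Hc$-schober \cite[Def.~3.6]{BKS} other than
invertibility for opposite rays.

\paragraph{B. Proof of idempotency and invertibility.}
The structure of a $2$-functor is given by composition of direct images, and (a)
is (R).

For (b), keep the notation of \S2B, and let $\sigma:Y_A\to Y_B$ and
$\sigma':Y_A\to Y_{B'}$ be the two blowups. By (a), the functor
$\varphi=\varphi_{BB'}$ equals $\sigma'_*\sigma^*$. By
Proposition~\ref{prop:rays}(b) and \eqref{eq:blowup}, for every vector bundle
$\Nc$ on $T$ we have
\begin{equation}\label{eq:images}
\varphi(\Nc)=\Nc,\qquad
\varphi(\Nc\otimes\Lc)=\Nc\otimes\det\Vc\otimes\Lc'^{-1}.
\end{equation}
Moreover, the counit $\sigma'^*\varphi\Fc\to\sigma^*\Fc$ is an isomorphism for
$\Fc=\Nc$, and is the inclusion $(\sigma^*\Fc)(-E)\to\sigma^*\Fc$ for
$\Fc=\Nc\otimes\Lc$.

For any $\Gc\in\Ec_B$, the action of $\varphi$ on morphisms is composition with
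this counit:
\[
\Hom(\Fc,\Gc)=\Hom(\sigma^*\Fc,\sigma^*\Gc)\lra
\Hom(\sigma'^*\varphi\Fc,\sigma^*\Gc)=\Hom(\varphi\Fc,\varphi\Gc).
\]
For $\Fc=\Nc$ it is bijective. For $\Fc=\Nc\otimes\Lc$ it is the natural map
$\Hom(\Fc,\Gc)\to\Hom(\Fc,\Gc\otimes\sigma_*\Oc(E))$, which is bijective by
\eqref{eq:blowup}. These $\Fc$ generate $\Ec_B$ by Lemma~\ref{lem:gen}, so
$\varphi$ is fully faithful. Its essential image is thick, since idempotents split
in $\Ec_B$. It contains the objects \eqref{eq:images}, which generate $\Ec_{B'}$
by the same lemma. So $\varphi$ is an equivalence.

\paragraph{C. Proof of collinear transitivity.}
By (a), we can regard each $\Ec_B$ as a full subcategory of $\Ec_0$. Write
$\gamma_B=\gamma_{0B}$ and $P_B=\delta_{B0}\gamma_B$. Up to isomorphism, the counit
$P_B\Fc\to\Fc$ is the only morphism from an object of $\Ec_B$ to $\Fc$ that is
inverted by $\gamma_B$. Invertibility of $\kappa_{ABC}$ is the assertion
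\[
[A,B,C]:\qquad \gamma_C\ \text{ inverts }\ P_B\Fc\to\Fc\ \text{ for all }\
\Fc\in\Ec_A .
\]
If $D'\ge D$, then $\Ec_{D'}\subset\Ec_D$ and $\gamma_{D'}$ factors through
$\gamma_D$. Hence $[A,B,C]$ holds trivially when $A\ge B$ or $C\ge B$, and
\begin{equation}\label{eq:mono}
[A,B,C]\ \Longrightarrow\ [A',B,C']\qquad\text{for }A'\ge A,\ C'\ge C.
\end{equation}

\medskip
\noindent{\sl (I) Basic triples.}
Use the notation of Corollary~\ref{cor:basic}. Any $\Fc\in\Ec_A$ has the form
$g_1^*\Gc$ with $\Gc\in D^b(N_1)$. The morphism $g_1^*\varepsilon_\Gc$ has its
source in $\Ec_B$, and it is inverted by $\gamma_B=\sigma_{1*}g_{1*}$ because of
(R). So it is the counit $P_B\Fc\to\Fc$. By Proposition~\ref{prop:two} it is
inverted by $g_{2*}$, hence by $\gamma_C$.

\medskip
\noindent{\sl (II) All collinear triples.}
We may assume that $A\not\ge B$ and $C\not\ge B$. In particular, $B$ is none of
$A$, $0$, $C$. So the segment from $A$ to $C$ through $B$ avoids the origin, and
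therefore meets at most three rays. If $A$ or $C$ is a chamber, then by
\eqref{eq:mono} we may replace it by the wall through which the segment leaves or
enters it. Now $A$ and $C$ are rays and $B$ lies strictly between them.

If the triple is not basic, then the segment meets five cells
\[
A<B_1>R<B_2>C,
\]
and $B$ is one of the chambers $B_1,B_2$. The triples $(A,R,C)$, $(A,B_1,R)$ and
$(R,B_2,C)$ are basic, so they are covered by (I). Let $\Fc\in\Ec_A$. Since
$\Ec_B\subset\Ec_R$, the counit factors as
\[
P_B\Fc=P_BP_R\Fc\overset{v}{\lra}P_R\Fc\overset{w}{\lra}\Fc .
\]
The functor $\gamma_C$ inverts $w$ by $[A,R,C]$. If $B=B_2$, it inverts $v$ by
$[R,B_2,C]$. If $B=B_1$, then $\gamma_R$ inverts $w$, and it inverts $wv$ by
$[A,B_1,R]$. So it inverts $v$; as $v$ is a morphism in $\Ec_R$, it is itself an
isomorphism. In both cases $\gamma_C$ inverts $wv$. Theorem~\ref{thm:main} is
proved. \qed


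\section{Complement: the Schubert transform}

The remaining axiom asks that $\varphi_{C,-C}$ be an equivalence for every ray
$C$. The correspondence $Y_C\leftarrow Y_0\to Y_{-C}$ defining this functor is
called the {\em Schubert transform} in \cite{BKS}.

\begin{prop}\label{prop:schubert}
For no ray $C$ is $\varphi_{C,-C}$ an equivalence. So the $\sel_3$-flober is not
an $\Hc$-schober.
\end{prop}

\begin{proof}
We use the usual obstruction coming from Serre duality. Renumbering of the
eigenvalues and the diagram automorphism permute the rays transitively. So we may
assume that points of $Y_C$ are tuples $(x,p_1,p_2,\ell_{12})$ and points of
$Y_{-C}$ are tuples $(x,p_3,\ell_{13},\ell_{23})$. Write $\varphi=\varphi_{C,-C}$,
and let $\omega$ be the canonical bundle of $Y_{-C}$.

Let $x$ be nilpotent of rank $1$, with image $p$ and kernel $\ell$. Choose distinct
lines $p_1,p_2\subset\ell$ different from $p$. By Proposition~\ref{prop:rays}(a),
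$y=(x,p_1,p_2,\ell)$ is a point of $Y_C$. We determine the fiber
$\Phi\subset Y_0$ over $y$.

For $i=1,2$, the only $x$-invariant plane containing $p_i$ is $\ell$. So on $\Phi$
all three planes $\ell_{ij}$ equal $\ell$. The three eigenvalues of an element of
$\aen$ are its eigenvalues on the quotients $V/\ell_{ij}$. Hence they are equal,
and so they vanish. Thus $\aen$ kills $p_1$ and $p_2$, which forces
$\aen=\Hom(V/\ell,\ell)$. A point of $\Phi$ is therefore determined by
$p_3\subset\ell$. Every $p_3$ occurs: the chart $\theta$ with $r=s=t=0$ gives all
triples of distinct coplanar lines up to $GL(V)$, and $\Phi$ is projective.

So $\Phi$ maps finitely onto the curve
\[
\Gamma=\{(x,p_3,\ell,\ell)\mid p_3\subset\ell\}\simeq\PP^1
\]
in $Y_{-C}$. It follows that $\varphi\Oc_y$ is supported on $\Gamma$. Its
cohomology sheaf $\Mc$ in degree $0$ is the direct image of $\Oc_\Phi$, whose
support is all of $\Gamma$.

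The Grothendieck resolution is a vector bundle over $F$ with determinant
$\omega_F$, so its canonical bundle is trivial. Hence $\omega=\Oc(E)$, where
$E\subset Y_{-C}$ is the divisor on which $x$ is scalar on $V/p_3$. This divisor
meets $\Gamma$ exactly at the point $p_3=p$. So $\deg\omega|_\Gamma>0$, and
\begin{equation}\label{eq:chi}
\chi(\Mc\otimes\omega)>\chi(\Mc).
\end{equation}

Suppose that $\varphi$ is an equivalence. On a smooth variety $X$ of dimension $n$,
Serre duality gives $\Hom(\Fc,\Gc)^*\simeq\Hom(\Gc,\Fc\otimes\omega_X[n])$
whenever $\Fc$ has proper support; see \cite[\S3.1]{BKR}. Here $n=8$. So, naturally
in $\Gc\in\Ec_C$,
\[
\begin{aligned}
\Hom(\varphi\Gc,\varphi\Oc_y\otimes\omega[8])
&\simeq\Hom(\varphi\Oc_y,\varphi\Gc)^*\simeq\Hom(\Oc_y,\Gc)^*\\
&\simeq\Hom(\Gc,\Oc_y[8])\simeq\Hom(\varphi\Gc,\varphi\Oc_y[8]).
\end{aligned}
\]
By the Yoneda lemma, $\varphi\Oc_y\otimes\omega\simeq\varphi\Oc_y$. Hence
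$\Mc\otimes\omega\simeq\Mc$, which contradicts \eqref{eq:chi}.
\end{proof}


\end{document}
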